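\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Rare events without inducing]{Rare events for the Manneville--Pomeau map\\ without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Freitas, Todd and Vaienti proved a dichotomy for Manneville--Pomeau maps: the visits to balls shrinking to $\z\in(0,1]$ converge to a Poisson process if $\z$ is not periodic, and to a compound Poisson process if it is. We give a short direct proof. Because the branches are convex, the image of an interval under the transfer operator lies between two monotone functions. This observation and ergodicity give two linear relations between the Laplace transforms of hitting and return times, and solving them gives the theorem. No induced map, distortion estimate, spectral gap or decay of correlations is needed. The extreme value laws at the indifferent fixed point follow for all $\alpha\in(0,1)$.
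\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a map preserving an ergodic probability measure $\mu$, and let $\z$ be a point of its phase space. Recurrence to $\z$ can be described in the language of Extreme Value Theory. One takes an observable $\varphi$ which is a decreasing function of the distance to $\z$, strictly so near $\z$, and sets
\[
X_j=\varphi\circ f^j,\qquad M_n=\max\{X_0,\dots,X_{n-1}\}.
\]
The variable $X_j$ exceeds a high level $u_n$ exactly when the orbit is in the small ball $U_n=\{X_0>u_n\}$ at time $j$. The customary levels are those for which
\begin{equation}\label{eq:un}
n\mu(U_n)\to\tau>0 .
\end{equation}

For many uniformly expanding maps, the limiting behaviour of the exceedances depends only on whether $\z$ is periodic. They are isolated if it is not, and they come in clusters if it is; see \cite{FP12,FFT12,K12,AFV15}. Freitas, Freitas, Todd and Vaienti \cite{FFTV16} established this dichotomy for the \emph{Manneville--Pomeau} maps in the form introduced in \cite{LSV99},
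\[
f(x)=\begin{cases}x(1+2^\alpha x^\alpha),&x\in[0,1/2),\\ 2x-1,&x\in[1/2,1],\end{cases}
\qquad 0<\alpha<1 .
\]
The purpose of this note is to give an elementary proof of their theorem.

The only fact about these maps that we quote is the standard description of the invariant measure \cite{LSV99,H04}:
\begin{quote}
$f$ preserves an ergodic probability measure $\mu=h\,dx$, where $h$ is positive and continuous on $(0,1]$ and $h(x)\to\infty$ as $x\to0$.
\end{quote}
We write $|A|$ for the Lebesgue measure of $A$, $\|\cdot\|_1$ for the norm of $L^1(dx)$, $\mu_A$ for $\mu$ conditioned on $A$, and $\nu(W)$ for $\int W\,d\nu$.

\subsection{The point process of visits}
Point processes are random locally finite counting measures on $[0,\infty)$, and convergence in distribution refers to the vague topology and to the probability $\mu$.

\begin{definition}
The \emph{rare event point process} (REPP) of the sets $U_n$ is
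\[
N_n=\sum_{j\ge0}(\I_{U_n}\circ f^j)\,\delta_{j\mu(U_n)} .
\]
\end{definition}

\begin{definition}
A \emph{compound Poisson process} with intensity $\theta$ and multiplicity distribution $\pi$ is a point process $\sum_{i\ge1}D_i\,\delta_{T_1+\dots+T_i}$ in which each $T_i$ is exponential with mean $1/\theta$, each $D_i$ has law $\pi$, and all these variables are independent.
\end{definition}

When $\theta=1$ and every $D_i$ equals $1$, this is the Poisson process with intensity $1$.

\subsection{Main results}
The first result is \cite[Theorem 1]{FFTV16}. We state it for arbitrary intervals, which includes the balls given by \eqref{eq:un}.

\begin{theorem}\label{thm:main}
Let $\z\in(0,1]$ and let $U_n\subset[0,1]$ be intervals containing $\z$, with $0<|U_n|\to0$.
\begin{enumerate}
\item[(a)] If $\z$ is not periodic, then $N_n$ converges in distribution to the Poisson process with intensity $1$.
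\item[(b)] If $\z$ has prime period $p$, then $N_n$ converges in distribution to the compound Poisson process with intensity $\theta=1-1/Df^p(\z)$ and multiplicity distribution $\pi_\kappa=\theta(1-\theta)^{\kappa-1}$, $\kappa\ge1$.
\end{enumerate}
\end{theorem}

The second concerns the indifferent fixed point.

\begin{theorem}\label{thm:zero}
Let $\z=0$, write $U_n=[0,y_n)$, and let $x_n$ be the preimage of $y_n$ under the left branch of $f$.
\begin{enumerate}
\item[(a)] If \eqref{eq:un} holds, then $\mu(M_n\le u_n)\to1$.
\item[(b)] If $n\mu([x_n,y_n))\to\tau\in[0,\infty)$, then $\mu(M_n\le u_n)\to e^{-\tau}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2]{FFTV16}, where part (b) requires $\alpha<\sqrt5-2$. That restriction was removed by Zweim\"uller \cite{Z19}. So neither statement is new, and our contribution is the proof.
\end{remark}

\subsection{Earlier proofs and the present strategy}
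The proof of Theorem~\ref{thm:main} in \cite{FFTV16} passes to a first return map whose domain contains $\z$. It applies to that map the results of \cite{FFT13,AFV15} on Rychlik systems, which rest on exponential decay of correlations and a blocking argument, with a separate result for the preimages of $0$. It then returns to $f$ by an inducing theorem in the line of \cite{BSTV03,HWZ14}, based on \cite{Z07}. More flexible inducing theorems, which allow a single domain to be used, are given in \cite{Z19,BF23}.

The closest work to ours is that of Zweim\"uller \cite{Z22}. He showed that mixing can be replaced by ergodicity, provided that the conditional measures on the targets are carried into a compact set of measures after a short delay. For intermittent maps he checks this on an induced Gibbs--Markov map and then applies an inducing theorem. We take from him the principle that compactness and ergodicity suffice, and the use of the gaps between visits.

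Here we work with $f$ itself, and compactness comes from monotonicity. Lemma~\ref{lem:sandwich} places the $j$-th iterate of an interval under the transfer operator between two non-increasing functions, with an error that is summable in $j$. This one estimate bounds the probability of a short return. It also shows that a small interval $I$ equidistributes, on average, within any fixed multiple of the time $1/|I|$ (Proposition~\ref{prop:average}). The limit process is then read off from two linear equations (Proposition~\ref{prop:two}). The preimages of $0$ need no separate treatment. The price is that we use the convexity of the branches, whereas the inducing arguments apply to wider classes of maps.

Several other ingredients are borrowed. The use of decreasing densities, and of the bound $1/y$ which they satisfy, goes back to Lasota and Yorke \cite{LY82} for piecewise convex maps, and is part of the cone method of \cite{LSV99}. Finer correlation estimates for intervals were obtained through renewal theory by Gou\"ezel \cite{G07}. Comparing hitting times with return times is the method of \cite{HSV99}, and our first equation is a Laplace transform version of the duality in \cite{HLV05,Z16}; see also \cite{Zh16}. The splitting of the target at a periodic point is that of \cite{FFT12}. The reduction of $\z=0$ to $\z=1/2$ is from \cite{Z19}.

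\section{Iterates of small intervals}

Let $\psi_0:[0,1]\to[0,1/2]$ and $\psi_1(y)=(1+y)/2$ be the inverse branches of $f$. Both are $C^1$, increasing and concave. Hence so is $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_j}$ for every word $w\in\{0,1\}^j$. The intervals $Z_w=\psi_w([0,1])$ are the \emph{$j$-cylinders}; they cover $[0,1]$ and have disjoint interiors. The transfer operator
\[
Pu=\psi_0'\cdot u\circ\psi_0+\tfrac12\,u\circ\psi_1
\]
is a positive contraction of $L^1(dx)$. It satisfies $\int W\cdot Pu\,dx=\int W\circ f\cdot u\,dx$ for bounded $W$, and $P^j\I_{Z_w}=\psi_w'$ for $w\in\{0,1\}^j$. Relations between functions are understood almost everywhere. Put $\ell_j=\psi_0^j(1)$.

\begin{lemma}\label{lem:sandwich}
The sum $S=\sum_{j\ge0}\ell_j$ is finite. For every interval $I\subset[0,1]$ and every $j\ge0$ there are non-increasing functions $u_j^-,u_j^+$ such that
\[
0\le u_j^-\le P^j\I_I\le u_j^+\qquad\text{and}\qquad\|u_j^+-u_j^-\|_1\le2\ell_j .
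\]
In particular,
\begin{equation}\label{eq:bound}
P^j\I_I(y)\le\frac{|I|+2\ell_j}{y}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell_{j-1}-\ell_j=(2\ell_j)^\alpha\ell_j$ and $\ell_{j-1}\le2\ell_j$. By the concavity of $t^{1-\alpha}$,
\[
\ell_{j-1}^{1-\alpha}-\ell_j^{1-\alpha}\ge(1-\alpha)\,\ell_{j-1}^{-\alpha}(\ell_{j-1}-\ell_j)\ge(1-\alpha)\,\ell_j ,
\]
and summing over $j\ge1$ gives $S<\infty$.

Since $\psi_0$ is concave with $\psi_0(0)=0$ and $\psi_0(1)=1/2$, every interval $J$ satisfies $|\psi_0J|\le\psi_0(|J|)$ and $|\psi_1J|=|J|/2\le\psi_0(|J|)$. By induction, every $j$-cylinder has length at most $\ell_j$.

Let $u_j^-$ be the sum of the non-increasing functions $\psi_w'$ over the $j$-cylinders contained in the closure of $I$. Let $u_j^+$ be the sum over those meeting $I$ in positive length. The second sum has at most two extra terms, one for each endpoint of $I$, and each has integral at most $\ell_j$. Finally, monotonicity gives $y\,u_j^+(y)\le\|u_j^+\|_1\le|I|+2\ell_j$.
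\end{proof}

\begin{proposition}\label{prop:average}
Let $I_n\subset[0,1]$ be intervals and let $m_n\to\infty$ be integers with $B=\sup_nm_n|I_n|<\infty$. Then
\[
\Big\|\sum_{0\le j<m_n}P^j\I_{I_n}-m_n|I_n|\,h\Big\|_1\to0 .
\]
\end{proposition}

\begin{proof}
Drop the index $n$. Put $G_k=\sum_{0\le j<k}P^j\I_I$ for $0\le k\le m$, and $G=G_m$.

We first bound $G$ by a fixed integrable function. The function $g=\sum_{i\ge0}(\psi_0^i)'$ has integral $S$ and satisfies $g=1+\psi_0'\cdot g\circ\psi_0$. By \eqref{eq:bound}, $G_k\le2(B+2S)$ on $[1/2,1]$. So, with $A=1+B+2S$,
\[
G_{k+1}=\I_I+PG_k\le A+\psi_0'\cdot G_k\circ\psi_0 .
\]
Starting from $G_0=0$, induction on $k$ gives $G\le Ag$.

Next, $D=\sum_{0\le j<m}u_j^-$ is non-increasing and $0\le D\le G$. Thus $D(y)\le B/y$ and $D\le Ag$. Moreover, since $|I|\to0$ and $S<\infty$,
\[
\|G-D\|_1\le\sum_{j\ge0}\min\{|I|,2\ell_j\}\to0 .
\]
By Helly's selection theorem and dominated convergence, every subsequence has a further subsequence along which $D$, and hence $G$, converges in $L^1$ to some $u\ge0$. As
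\[
\|PG-G\|_1=\|P^m\I_I-\I_I\|_1\le2|I|\to0,
\]
we have $Pu=u$. So $u\,dx$ is an invariant measure, absolutely continuous with respect to the ergodic measure $\mu$, and therefore $u=\|u\|_1h$. Since $\|G\|_1=m|I|$, the assertion holds along this subsequence, and hence along the whole sequence.
\end{proof}

\section{Application to the rare event point process}

Fix $\z$ and $U_n$ as in Theorem~\ref{thm:main}, and put $\theta=1$ if $\z$ is not periodic. We write $U=U_n$ and $\eps=\mu(U)$, and all limits are taken as $n\to\infty$. The \emph{first hitting time} of $U$ and the successive gaps between visits are
\[
r_U(x)=\inf\{j\ge1:f^j(x)\in U\},\qquad r_1=r_U,\qquad r_{i+1}(x)=r_i\big(f^{r_U(x)}(x)\big).
\]
They are finite almost everywhere, by ergodicity.

\subsection{Returns in bounded time}
Let $R=U\cap f^{-p}U$ if $\z$ has prime period $p$, and let $R=\emptyset$ if $\z$ is not periodic. Put $Q=U\setminus R$.

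\begin{lemma}\label{lem:local}
Fix $K\in\N$. For all large $n$, the set $Q$ is a union of at most two disjoint intervals and $r_U>K$ on $Q$. In the periodic case, for all large $n$, we have $r_U=p$ on $R$, and $f^p$ maps $R$ diffeomorphically onto $U$ with a derivative that tends uniformly to $1/(1-\theta)$.
\end{lemma}

\begin{proof}
The map $f$ is discontinuous only at $1/2$, and its one-sided limits there are the fixed points $0$ and $1$. By induction on $j$, the limit points of $f^j(x)$ as $x\to\z$ lie in $\{f^j(\z),0,1\}$. If $\z$ is not periodic and $j\ge1$, none of these is $\z$. Hence $U\cap f^{-j}U=\emptyset$ for large $n$.

If $\z\neq0$ is periodic, its orbit avoids $0$ and $1/2$. Each $f^j$ is therefore $C^1$ near $\z$, and $Df^p(\z)>1$. For fixed $j$ not divisible by $p$, we again have $U\cap f^{-j}U=\emptyset$ for large $n$. Near $\z$, the map $f^p$ is increasing and moves points away from $\z$. So $R$ is a subinterval of $U$ which $f^p$ maps onto $U$, and the claim about the derivative follows from the continuity of $Df^p$ at $\z$. For the same reason, if $k\ge1$ is fixed and $n$ is large, then $f^p(x)$ lies between $\z$ and $f^{kp}(x)$ for every $x\in U$. Thus $U\cap f^{-kp}U\subset R$.
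\end{proof}

\subsection{Two linear relations}
Fix $d\ge1$ and $s_1,\dots,s_d>0$, and set
\[
W=\exp\Big(-\eps\sum_{i=1}^ds_ir_i\Big),\qquad
\tW=\exp\Big(-\eps\sum_{i=2}^ds_ir_{i-1}\Big).
\]
So $\tW$ is the function $W$ associated with the shorter list $s_2,\dots,s_d$, and $\tW=1$ if $d=1$. Both take values in $[0,1]$, and by definition
\begin{equation}\label{eq:shift}
e^{\eps s_1j}\,W=\begin{cases}W\circ f^j&\text{on }\{r_U>j\},\\[2pt] \tW\circ f^j&\text{on }\{r_U=j\}.\end{cases}
\end{equation}

\begin{proposition}\label{prop:two}
We have
\begin{align}
\mu_U(W)&=\mu_U(\tW)-s_1\,\mu(W)+o(1),\label{eq:first}\\
\mu_U(W)&=(1-\theta)\,\mu_U(\tW)+\theta\,\mu(W)+o(1).\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
For $j=1$, \eqref{eq:shift} reads $e^{\eps s_1}W=\big(W+\I_U(\tW-W)\big)\circ f$. Integrating against the invariant measure $\mu$ gives
\[
(e^{\eps s_1}-1)\,\mu(W)=\eps\big(\mu_U(\tW)-\mu_U(W)\big),
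\]
and \eqref{eq:first} follows.

Since $h$ is continuous and positive at $\z$, we have $\eps/|U|\to h(\z)$, and in \eqref{eq:second} we may replace $\mu_U$ by normalised Lebesgue measure on $U$. By Lemma~\ref{lem:local}, \eqref{eq:shift} and the change of variables $y=f^p(x)$,
\[
\int_RW\,dx=(1-\theta)\int_U\tW\,dx+o(|U|),\qquad |Q|=\theta|U|+o(|U|);
\]
both statements are trivial if $\z$ is not periodic. It remains to prove that
\begin{equation}\label{eq:Q}
\int_QW\,dx=|Q|\,\mu(W)+o(|U|).
\end{equation}

Fix $\eta>0$ and $K\in\N$, and let $m=\lfloor\eta/|U|\rfloor$. For large $n$ we have $U\subset[\z/2,1]$, so Lemma~\ref{lem:local} and \eqref{eq:bound} give
\begin{equation}\label{eq:short}
|Q\cap\{r_U<m\}|\le\sum_{K<j<m}\int_UP^j\I_U\,dx\le\frac{2|U|}{\z}\Big(\eta+2\sum_{j>K}\ell_j\Big).
\end{equation}
On $\{r_U\ge m\}$, \eqref{eq:shift} shows that $|W-W\circ f^j|\le s_1\eps m$ for $0\le j<m$. Integrating over $Q$ and averaging over $j$, we obtain
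\begin{equation}\label{eq:delay}
\Big|\int_QW\,dx-\frac1m\int W\sum_{0\le j<m}P^j\I_Q\,dx\Big|\le s_1\eps m\,|U|+|Q\cap\{r_U<m\}| .
\end{equation}
Apply Proposition~\ref{prop:average} to each of the intervals forming $Q$. As $0\le W\le1$, the second term on the left of \eqref{eq:delay} equals $|Q|\,\mu(W)+o(1/m)$, and $o(1/m)=o(|U|)$ because $\eta$ is fixed. Since $\eps m\to\eta h(\z)$, it follows from \eqref{eq:short} and \eqref{eq:delay} that
\[
\limsup_{n\to\infty}\frac1{|U|}\Big|\int_QW\,dx-|Q|\,\mu(W)\Big|
\le s_1\eta h(\z)+\frac2\z\Big(\eta+2\sum_{j>K}\ell_j\Big).
\]
Letting $\eta\to0$ and $K\to\infty$ proves \eqref{eq:Q}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $a(s)=\theta/(\theta+s)$ and $b(s)=1-\theta+\theta a(s)$. Solving \eqref{eq:first} and \eqref{eq:second} gives
\[
\mu(W)=a(s_1)\,\mu_U(\tW)+o(1),\qquad \mu_U(W)=b(s_1)\,\mu_U(\tW)+o(1).
\]
By induction on $d$, the second relation yields $\mu_U(W)\to b(s_1)\cdots b(s_d)$. The first then yields
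\[
\mu(W)\to a(s_1)\,b(s_2)\cdots b(s_d).
\]
The limit is the joint Laplace transform of the first $d$ terms of a sequence $E_1,E_2,\dots$ of independent variables of the following kind. The variable $E_1$ is exponential with mean $1/\theta$. Each later $E_i$ is $0$ with probability $1-\theta$, and otherwise is exponential with mean $1/\theta$. By the continuity theorem for Laplace transforms,
\begin{equation}\label{eq:gaps}
(\eps r_1,\eps r_2,\dots)\to(E_1,E_2,\dots)\quad\text{in distribution on }[0,\infty)^{\N},\text{ under }\mu .
\end{equation}

All these sequences have infinite sum almost surely. On the set of such sequences, the map
\[
(t_i)_{i\ge1}\longmapsto\sum_{k\ge1}\delta_{t_1+\dots+t_k}
\]
is continuous for the vague topology. Indeed, if $t_1+\dots+t_k>T$, the same holds for nearby sequences, so only the first $k$ atoms meet a test function supported in $[0,T]$.

The image of $(\eps r_i)$ under this map is $N_n$, except on the set $U$, whose measure tends to $0$. In the sequence $(E_i)$, the positive terms are independent exponential variables with mean $1/\theta$. Independently of their values and of each other, they are each followed by exactly $\kappa-1$ zeros with probability $\theta(1-\theta)^{\kappa-1}$. So the image of $(E_i)$ is the compound Poisson process of part (b), which for $\theta=1$ is the Poisson process of part (a). The continuous mapping theorem completes the proof.\qed

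\section{The indifferent fixed point}

We now prove Theorem~\ref{thm:zero}. Let $V_n=\psi_1(U_n)=[1/2,(1+y_n)/2)$. The set $f^{-1}U_n$ is the disjoint union of $[0,x_n)\subset U_n$ and $V_n$. This has two consequences. First, by invariance,
\[
\mu(V_n)=\mu([x_n,y_n)).
\]
Second, an orbit can enter $U_n$ from outside only through $V_n$, so that for $n\ge2$
\begin{equation}\label{eq:max}
\{M_n\le u_n\}=\{r_{V_n}\ge n-1\}\setminus(U_n\cup V_n).
\end{equation}
In particular,
\begin{equation}\label{eq:union}
\mu(M_n>u_n)\le\mu(U_n)+n\mu(V_n).
\end{equation}

\subsection{The customary levels}
Under \eqref{eq:un} we have $y_n\to0$. Since $|V_n|=|U_n|/2$, while $h$ is bounded on $[1/2,1]$ and tends to infinity at $0$, we get $\mu(V_n)/\mu(U_n)\to0$. Hence $n\mu(V_n)\to0$, and \eqref{eq:union} proves part (a).

\subsection{The adapted levels}
In part (b) we have $n\mu(V_n)\to\tau$. Thus $y_n=2|V_n|\to0$ and $\mu(U_n\cup V_n)\to0$. If $\tau=0$, the claim follows from \eqref{eq:union}. If $\tau>0$, the $V_n$ are shrinking intervals containing the non-periodic point $1/2$. By \eqref{eq:gaps}, the variable $\mu(V_n)\,r_{V_n}$ converges in distribution to an exponential variable with mean $1$. Since $(n-1)\mu(V_n)\to\tau$, \eqref{eq:max} gives $\mu(M_n\le u_n)\to e^{-\tau}$.\qed

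\begin{thebibliography}{FFTV16}

\bibitem[AFV15]{AFV15} H. Ayta\c{c}, J. M. Freitas and S. Vaienti, \emph{Laws of rare events for deterministic and random dynamical systems}, Trans. Amer. Math. Soc. \textbf{367} (2015), 8229--8278.

\bibitem[BF23]{BF23} D. Bansard-Tresse and J. M. Freitas, \emph{Inducing techniques for quantitative recurrence and applications to Misiurewicz maps and doubly intermittent maps}, arXiv:2303.17320.

\bibitem[BSTV03]{BSTV03} H. Bruin, B. Saussol, S. Troubetzkoy and S. Vaienti, \emph{Return time statistics via inducing}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 991--1013.

\bibitem[FP12]{FP12} A. Ferguson and M. Pollicott, \emph{Escape rates for Gibbs measures}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 961--988.

\bibitem[FFT12]{FFT12} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{The extremal index, hitting time statistics and periodicity}, Adv. Math. \textbf{231} (2012), 2626--2665.

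\bibitem[FFT13]{FFT13} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{The compound Poisson limit ruling periodic extreme behaviour of non-uniformly hyperbolic dynamics}, Comm. Math. Phys. \textbf{321} (2013), 483--527.

\bibitem[FFTV16]{FFTV16} A. C. M. Freitas, J. M. Freitas, M. Todd and S. Vaienti, \emph{Rare events for the Manneville--Pomeau map}, Stochastic Process. Appl. \textbf{126} (2016), 3463--3479; arXiv:1503.01372.

\bibitem[Gou07]{G07} S. Gou\"ezel, \emph{A Borel--Cantelli lemma for intermittent interval maps}, Nonlinearity \textbf{20} (2007), 1491--1497.

\bibitem[HLV05]{HLV05} N. Haydn, Y. Lacroix and S. Vaienti, \emph{Hitting and return times in ergodic dynamical systems}, Ann. Probab. \textbf{33} (2005), 2043--2050.

\bibitem[HWZ14]{HWZ14} N. Haydn, N. Winterberg and R. Zweim\"uller, \emph{Return-time statistics, hitting-time statistics and inducing}, in: Ergodic Theory, Open Dynamics, and Coherent Structures, Springer, 2014, 217--227.

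\bibitem[HSV99]{HSV99} M. Hirata, B. Saussol and S. Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. \textbf{206} (1999), 33--55.

\bibitem[Hu04]{H04} H. Hu, \emph{Decay of correlations for piecewise smooth maps with indifferent fixed points}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 495--524.

\bibitem[Kel12]{K12} G. Keller, \emph{Rare events, exponential hitting times and extremal indices via spectral perturbation}, Dyn. Syst. \textbf{27} (2012), 11--27.

\bibitem[LY82]{LY82} A. Lasota and J. A. Yorke, \emph{Exact dynamical systems and the Frobenius--Perron operator}, Trans. Amer. Math. Soc. \textbf{273} (1982), 375--384.

\bibitem[LSV99]{LSV99} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic approach to intermittency}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 671--685.

\bibitem[Zha16]{Zh16} X. Zhang, \emph{Note on limit distribution of normalized return times and escape rate}, arXiv:1603.08298.

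\bibitem[Zwe07]{Z07} R. Zweim\"uller, \emph{Mixing limit theorems for ergodic transformations}, J. Theoret. Probab. \textbf{20} (2007), 1059--1071.

\bibitem[Zwe16]{Z16} R. Zweim\"uller, \emph{The general asymptotic return-time process}, Israel J. Math. \textbf{212} (2016), 1--36.

\bibitem[Zwe19]{Z19} R. Zweim\"uller, \emph{Hitting-time limits for some exceptional rare events of ergodic maps}, Stochastic Process. Appl. \textbf{129} (2019), 1556--1567; arXiv:1710.02830.

\bibitem[Zwe22]{Z22} R. Zweim\"uller, \emph{Hitting times and positions in rare events}, Ann. H. Lebesgue \textbf{5} (2022), 1361--1415; arXiv:1810.10381.

\end{thebibliography}

\end{document}
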